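\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title{Maximising induced 6-cycles in planar graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Savery found, for all large $n$, the greatest number of induced 6-cycles in an $n$-vertex planar graph, together with all the graphs attaining it. We give a short, self-contained proof of this theorem. It treats all residues of $n$ modulo 3 at once, and it uses planarity only through Euler's edge bounds and the absence of $K_5$ and $K_{3,3}$ minors. Combined with an inequality of Lv, Gy\H{o}ri, He, Salia, Tompkins, and Zhu, the same argument solves the problem for every longer even cycle, confirming the even case of a conjecture of Savery.
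\end{abstract}

\section{Introduction}\label{sec:intro}

How many induced copies of a given graph $H$ can a graph on $n$ vertices have? This question goes back to Pippenger and Golumbic~\cite{pippenger}. We are concerned with its planar version. Let $f(n,H)$ and $f_I(n,H)$ denote the largest number of copies and of induced copies of $H$, respectively, in an $n$-vertex planar graph.

For cycles, Hakimi and Schmeichel~\cite{hakimi} found $f(n,C_3)$ and $f(n,C_4)$, and Gy\H{o}ri, Paulos, Salia, Tompkins, and Zamora~\cite{gyori} found $f(n,C_5)$. For large $n$, Savery~\cite{savery45} determined $f_I(n,C_4)$ and $f_I(n,C_5)$, the latter being obtained independently by Ghosh, Gy\H{o}ri, Janzer, Paulos, Salia, and Zamora~\cite{ghosh}.

Most results on longer cycles are asymptotic. Cox and Martin~\cite{cox} reduced the even case to a problem on weighted graphs, which they solved for $C_6$ and $C_8$. Its general solution by Lv, Gy\H{o}ri, He, Salia, Tompkins, and Zhu~\cite{lv} shows that $f(n,C_{2k})$ and $f_I(n,C_{2k})$ are both $(n/k)^k+o(n^k)$ for $k\geq 3$. The asymptotics of $f(n,C_{2k+1})$ were recently settled by Liu and Wu~\cite{liu}, building on work of Heath, Martin, and Wells~\cite{heath}. For induced cycles there is an exact conjecture.

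\begin{conjecture}[Savery~\cite{savery45}]\label{conj}
Fix $m\geq 6$. For large $n$, the value $f_I(n,C_m)$ is attained by blowing up $\lfloor m/2\rfloor$ pairwise non-adjacent vertices of $C_m$ as evenly as possible.
\end{conjecture}

For odd $m$, Wang, Gy\H{o}ri, and He~\cite{wang} established the conjectured bound among planar graphs with no shorter odd cycle. Savery~\cite{savery6} proved the case $m=6$ and showed that the extremal graphs form the following family. A \emph{linear forest} is a disjoint union of paths, where single vertices count as paths.

\begin{definition}\label{def:F}
For $n\geq 6$, an $n$-vertex graph belongs to $\mathcal{F}_n$ if its vertex set has a partition into $\{u_1,u_2,u_3\}$, $A$, $B$, and $C$ such that
\begin{enumerate}[label=(\roman*)]
\item the sizes of $A$, $B$, and $C$ differ by at most one,
\item all of $A$ is joined to $u_1$ and $u_2$, all of $B$ to $u_2$ and $u_3$, and all of $C$ to $u_3$ and $u_1$, and
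\item every other edge lies inside $A$, $B$, or $C$, and each of these sets induces a linear forest.
\end{enumerate}
\end{definition}

\begin{theorem}[Savery~\cite{savery6}]\label{thm:main}
For all sufficiently large $n$, the $n$-vertex planar graphs with $f_I(n,C_6)$ induced 6-cycles are precisely the members of $\mathcal{F}_n$, and
\[
f_I(n,C_6)=
\begin{cases}
\left(\frac{n-3}{3}\right)^3, & \text{if $n\equiv 0\pmod 3$,}\\[2pt]
\left(\frac{n-4}{3}\right)^2\left(\frac{n-1}{3}\right), & \text{if $n\equiv 1\pmod 3$,}\\[2pt]
\left(\frac{n-2}{3}\right)^2\left(\frac{n-5}{3}\right), & \text{if $n\equiv 2\pmod 3$.}
\end{cases}
\]
\end{theorem}

The proof in~\cite{savery6} deletes one vertex at a time. It therefore needs an exact bound on the number of induced 6-cycles through a suitable vertex, and this takes a long case analysis for each residue of $n$ modulo 3. We give a much shorter proof by counting in the whole graph instead. One chain of inequalities shows that an extremal graph has sets $A$, $B$, and $C$ as in (ii), with only $r=o(n)$ vertices left over. The leftover vertices cost $\Omega(rn^2)$ induced 6-cycles and give back only $O(r^2n)$, so $r=0$. The theorem then follows in a few lines.

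\subsection{Notation and outline of the paper}

We write $N(v)$ for the set of neighbours of a vertex $v$, and $G-S$ for the graph left when the vertices of $S$ are removed from $G$. Asymptotic notation refers to an arbitrary sequence of graphs whose order $n$ tends to infinity.

Section~\ref{sec:prelims} contains a lemma on the common neighbours of two vertices. Part~(b) of that lemma is a variant of the `empty $K_{2,7}$' observation of~\cite{ghosh}, which is also used in~\cite{savery6}. In Section~\ref{sec:stability} we find the approximate structure of an extremal graph. The idea of passing to a weighted graph on the vertices of large degree is due to Cox and Martin~\cite{cox}; we prove from scratch the stability version that we need. Section~\ref{sec:main} turns the approximate structure into the exact one. This two-stage plan is the usual stability method, which is also followed in~\cite{wang}. Section~\ref{sec:longer}, on which nothing earlier depends, extends the argument to prove Conjecture~\ref{conj} for all even $m$.

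\section{Preliminaries}\label{sec:prelims}

We need only the following standard properties of planar graphs.

\begin{fact}\label{fact}
A planar graph has no $K_5$ or $K_{3,3}$ minor. A planar graph on $m$ vertices has at most $3m$ edges, and at most $2m$ if it is bipartite.
\end{fact}

In particular, there are at most $6m$ ways to choose an ordered pair of adjacent vertices from a given set of $m$ vertices in a planar graph. We will count cycles by choosing every second edge in this way.

Given distinct vertices $u,u'$ and a set $A\subseteq N(u)\cap N(u')$, call a vertex $a\in A$ \emph{tame} if $N(a)\subseteq A\cup\{u,u'\}$.

\begin{lemma}\label{lem:tame}
Let $u$ and $u'$ be distinct vertices of a planar graph $G$, and let $A\subseteq N(u)\cap N(u')$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G-(A\cup\{u,u'\})$ has $t$ components, then all but at most $2t$ vertices of $A$ are tame.
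\item If an induced cycle of length $\ell$, where $4\leq \ell<|A|$, contains a tame vertex $a\in A$, then it contains the path $uau'$.
\item If $G-A$ contains a path from $u$ to $u'$, then $A$ induces a linear forest.
\end{enumerate}
\end{lemma}

\begin{proof}
We make two observations.
\begin{enumerate}[label=(\Roman*)]
\item A connected subgraph $D$ of $G-\{u,u'\}$ has at most two neighbours in $A\setminus V(D)$. Otherwise, contracting $D$ to a vertex produces a $K_{3,3}$.
\item A cycle through three vertices of $A$ meets every path from $u$ to $u'$. Otherwise, these three vertices together with $u$ and $u'$ are the branch vertices of a subdivided $K_5$.
\end{enumerate}
Applying (I) to each component gives (a). In (c), the graph induced by $A$ has maximum degree at most 2 by (I), and has no cycle by (II).

In (b), the two neighbours of $a$ on the cycle are non-adjacent members of $A\cup\{u,u'\}$. So either they are $u$ and $u'$, as required, or both lie in $A$. In the latter case $u$ and $u'$ each have three neighbours on the cycle, so neither lies on it. Since $\ell<|A|$, some $a'\in A$ is also off the cycle, and the path $ua'u'$ contradicts (II).
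\end{proof}

\section{Many 6-cycles force three large common neighbourhoods}\label{sec:stability}

In this section cycles need not be induced.

\begin{lemma}\label{lem:stability}
Let $G$ be an $n$-vertex planar graph with at least $(1/27-o(1))n^3$ cycles of length 6. Then there is a set $U$ of three vertices such that, for each pair $e\subset U$, the number of vertices $v\notin U$ with $N(v)\cap U=e$ is $(1/3+o(1))n$.
\end{lemma}

\begin{proof}
Call a vertex \emph{heavy} if its degree exceeds $\sqrt n$, and \emph{light} otherwise. Let $H$ be the set of heavy vertices, and let $W$ be the set of light vertices with at least three heavy neighbours. Fact~\ref{fact} gives $|H|\leq 6\sqrt n$ and $3|W|\leq 2(|W|+|H|)$, so $|H\cup W|=O(\sqrt n)$.

Discard every 6-cycle that can be labelled $x_1x_2\dots x_6$ in such a way that
\[
x_2,x_3\in H\cup W \qquad\text{or}\qquad x_1\text{ and }x_4\text{ are both light}.
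\]
There are $O(n^2)$ choices for the edges $x_4x_5$ and $x_6x_1$. The edge $x_2x_3$ then lies inside a known set of $O(\sqrt n)$ vertices, namely $H\cup W$ in the first case and $N(x_1)\cup N(x_4)$ in the second. So only $O(n^{5/2})$ cycles are discarded.

A surviving cycle has a heavy vertex in each of its three pairs of opposite vertices, and it has no edge inside $H\cup W$. Hence heavy and light vertices alternate along it, and each of its light vertices has exactly two heavy neighbours in $G$.

Let $K$ be the complete graph on $H$, and give each edge $e$ of $K$ the weight
\[
w(e)=\frac1n\,\bigl|\{v\notin H: N(v)\cap H=e\}\bigr|.
\]
These weights sum to at most 1. Let $T$ be the sum, over all triangles of $K$, of the product of the three edge weights. At most $Tn^3$ cycles survive, so $T\geq 1/27-o(1)$.

Choose a triangle of $K$ whose edge weights $\alpha,\beta,\gamma$ have the largest sum, say $s$, and let $U$ be its vertex set. By the AM--GM inequality, the edge weights $p_1,p_2,p_3$ of any triangle satisfy
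\[
9p_1p_2p_3\leq (p_1+p_2+p_3)(p_1p_2+p_2p_3+p_3p_1)\leq s(p_1p_2+p_2p_3+p_3p_1).
\]
Each unordered pair $\{e,e'\}$ of distinct edges lies in at most one triangle, so summing over triangles gives
\[
\frac13-o(1)\leq 9T\leq s\sum_{\{e,e'\}}w(e)w(e')
\leq\frac s2\left(1-\alpha^2-\beta^2-\gamma^2\right)
\leq\frac s2\left(1-\frac{s^2}{3}\right).
\]
The last expression is strictly increasing on $[0,1]$ and equals $1/3$ at $s=1$. Thus $s=1-o(1)$, and then $\alpha^2+\beta^2+\gamma^2=1/3+o(1)$. Consequently
\[
\left(\alpha-\tfrac13\right)^2+\left(\beta-\tfrac13\right)^2+\left(\gamma-\tfrac13\right)^2=o(1).
\]
So for each pair $e\subset U$, at least $w(e)n=(1/3+o(1))n$ vertices $v\notin U$ satisfy $N(v)\cap U=e$. These three sets of vertices are disjoint, which gives the matching upper bounds.
\end{proof}

The bound $T\leq 1/27$ contained in this calculation is known: see~\cite{cox} and, for triple systems in which any two points lie in at most one triple, Sidorenko~\cite{sidorenko}. The advantage of the calculation is that it also identifies the cases of near equality.

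\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h(n)$ be the largest product of three positive integers with sum $n-3$. It is attained exactly when they differ by at most one, so $h(n)$ is the expression in the theorem. Every graph in $\mathcal{F}_n$ is planar: put $u_1,u_2,u_3$ at the corners of a triangle, and draw each linear forest along a short segment crossing the corresponding side. Every such graph has $h(n)$ induced 6-cycles of the form $u_1au_2bu_3c$. It therefore suffices to show that, for large $n$, any $n$-vertex planar graph $G$ with at least $h(n)$ induced 6-cycles has exactly $h(n)$ of them and belongs to $\mathcal{F}_n$.

Take $U=\{u_1,u_2,u_3\}$ from Lemma~\ref{lem:stability}. Let the \emph{classes} $A$, $B$, and $C$ consist of the vertices outside $U$ whose neighbourhood in $U$ is exactly $\{u_1,u_2\}$, $\{u_2,u_3\}$, and $\{u_3,u_1\}$ respectively. Each class has size $(1/3+o(1))n$, so the number $r$ of vertices outside $U\cup A\cup B\cup C$ is $o(n)$. Define tameness in each class with respect to its own pair from $U$, and let $Z$ consist of all vertices of $G$ other than the tame vertices of the three classes.

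Call the cycles $u_1au_2bu_3c$ with $a\in A$, $b\in B$, and $c\in C$ \emph{standard}, whether or not they are induced. There are $|A||B||C|$ of them. Any induced 6-cycle on which $u_1,u_2,u_3$ occupy alternate positions is standard, because each of its other vertices has exactly two neighbours in $U$.

\begin{claim}\label{claim:tame}
We have $|Z|\leq 7r+9$, and every induced 6-cycle with at least two tame vertices is standard.
\end{claim}

\begin{proof}
The set $B\cup C\cup\{u_3\}$ induces a connected graph, so $G-(A\cup\{u_1,u_2\})$ has at most $r+1$ components. By Lemma~\ref{lem:tame}(a), $|A\cap Z|\leq 2(r+1)$. The same holds for $B$ and $C$, so $|Z|\leq 3+r+6(r+1)$.

Now apply Lemma~\ref{lem:tame}(b) to two tame vertices on an induced 6-cycle. They lie in different classes, since a 6-cycle contains no 4-cycle. If they are $a\in A$ and $b\in B$, say, then the cycle contains the path $u_1au_2bu_3$, so it is standard.
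\end{proof}

\begin{claim}\label{claim:r}
We have $r=0$.
\end{claim}

\begin{proof}
By Claim~\ref{claim:tame}, a non-standard induced 6-cycle can be labelled $x_1\dots x_6$ with the edges $x_3x_4$ and $x_5x_6$ inside $Z$. So there are at most $6n(6|Z|)^2$ such cycles. Since $(|A|+r)+|B|+|C|=n-3$, we obtain
\[
(|A|+r)|B||C|\leq h(n)\leq |A||B||C|+216\,n(7r+9)^2.
\]
If $r\geq 1$, then this gives $|B||C|=O(rn)=o(n^2)$, a contradiction.
\end{proof}

\begin{claim}\label{claim:edges}
No edge lies inside $U$ or joins two different classes.
\end{claim}

\begin{proof}
Suppose an induced 6-cycle has a tame vertex, say $a\in A$. It contains $u_1au_2$, so the vertex opposite $a$ is adjacent to neither $u_1$ nor $u_2$. As $r=0$, this vertex is $u_3$, and the cycle is standard. Hence every non-standard induced 6-cycle lies inside $Z$, and there are at most $\binom96=84$ of them.

Since $G$ has at least $h(n)\geq |A||B||C|$ induced 6-cycles, at most 84 standard cycles have a chord. But an edge inside $U$ or between two classes would be a chord of at least $\min(|A|,|B|,|C|)>84$ standard cycles.
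\end{proof}

By Claims~\ref{claim:r} and~\ref{claim:edges}, every vertex outside $U$ is tame, so every induced 6-cycle is standard by Claim~\ref{claim:tame}. The number of induced 6-cycles is thus at most $|A||B||C|\leq h(n)$. Equality must hold, so the class sizes differ by at most one. Finally, Lemma~\ref{lem:tame}(c), applied with a path $u_1cu_3bu_2$, shows that $A$ induces a linear forest, and likewise for $B$ and $C$. Hence $G\in\mathcal{F}_n$.
\end{proof}

\section{Longer even cycles}\label{sec:longer}

Fix $k\geq 4$; implicit constants may now depend on $k$, and the indices of $u_i$ and $A_i$ are taken modulo $k$. Let $\mathcal{F}_n^k$ be the family of $n$-vertex graphs built as follows. Take vertices $u_1,\dots,u_k$ and split the other vertices into classes $A_1,\dots,A_k$ whose sizes differ by at most one. Join all of $A_i$ to $u_i$ and $u_{i+1}$, and place a linear forest on each class. The following theorem implies Conjecture~\ref{conj} for even $m\geq 8$.

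\begin{theorem}\label{thm:long}
For fixed $k\geq 4$ and all sufficiently large $n$, the $n$-vertex planar graphs with $f_I(n,C_{2k})$ induced $2k$-cycles are precisely the members of $\mathcal{F}_n^k$. Moreover, $f_I(n,C_{2k})$ is the largest product $h_k(n)$ of $k$ positive integers with sum $n-k$.
\end{theorem}

Our calculation with triangles is special to $k=3$, and in its place we use a published inequality. For a non-negative edge weighting $w$ of a finite complete graph, let $T(w)$ be the sum, over all $k$-cycles, of the product of the edge weights. The next result is stated in~\cite{lv} for total weight 1, and the general form follows by scaling.

\begin{theorem}[{Lv et al.~\cite[Theorem~2]{lv}}]\label{thm:lv}
If $w$ has total weight $S>0$, then $T(w)\leq (S/k)^k$. Equality holds only if $w$ equals $S/k$ on the edges of some $k$-cycle and is zero elsewhere.
\end{theorem}

\begin{lemma}\label{lem:long}
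Let $G$ be an $n$-vertex planar graph with at least $(k^{-k}-o(1))n^k$ cycles of length $2k$. Then there is a set $U=\{u_1,\dots,u_k\}$ of $k$ vertices such that each set $A_i=\{v\notin U:N(v)\cap U=\{u_i,u_{i+1}\}\}$ has size $(1/k+o(1))n$.
\end{lemma}

\begin{proof}
Define $H$, $W$, $K$, and $w$ as in the proof of Lemma~\ref{lem:stability}, and discard cycles $x_1\dots x_{2k}$ by the same rule. Choosing $x_4x_5,x_6x_7,\dots,x_{2k}x_1$ and then $x_2x_3$ shows that $O(n^{k-1/2})$ cycles are discarded. On a surviving cycle, the vertex three steps after any light vertex is heavy, so at least half the vertices are heavy. There is no edge inside $H\cup W$, so again heavy and light vertices alternate and the light ones avoid $W$. Hence $T(w)\geq k^{-k}-o(1)$.

We next show that boundedly many edges carry almost all the weight. Put $\mu=k^{1-k}$. For an edge $e$ of $K$, let $p(e)$ be the sum, over all paths in $K$ with $k-1$ edges joining the ends of $e$, of the product of the edge weights. Then
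\[
\sum_e p(e)\leq\Bigl(\sum_e w(e)\Bigr)^{k-1}\leq 1
\qquad\text{and}\qquad
\sum_e w(e)p(e)=kT(w)\geq \mu-o(1).
\]
Adding $\varepsilon>0$ to $w(e)$ and applying Theorem~\ref{thm:lv} gives $T(w)+\varepsilon p(e)\leq (1+\varepsilon)^kk^{-k}$. Letting $\varepsilon\to0$ sufficiently slowly, we find that $\max_e p(e)\leq\mu+o(1)$. If the edges with $p(e)<\mu/2$ have total weight $\delta$, it follows that
\[
\mu-o(1)\leq \sum_e w(e)p(e)\leq (1-\delta)\mu+\delta\mu/2+o(1),
\]
so $\delta=o(1)$. Set the weights of these edges to zero. This lowers $T$ by at most $\delta\mu/2=o(1)$, and it leaves at most $2/\mu$ edges of positive weight.

After relabelling, the resulting weightings lie in a fixed compact set, namely the non-negative weightings of $K_{4/\mu}$ with total weight at most 1. Every limit point has $T\geq k^{-k}$, so by Theorem~\ref{thm:lv} it gives weight $1/k$ to each edge of a $k$-cycle. Therefore $K$ has a cycle $u_1\dots u_k$ whose edges all have weight $1/k+o(1)$. The sets $A_i$ are disjoint and $|A_i|\geq w(u_iu_{i+1})n$, which proves the lemma.
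\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
The graphs in $\mathcal{F}_n^k$ are planar and have at least $h_k(n)$ induced $2k$-cycles. Let $G$ be any $n$-vertex planar graph with at least this many, and take $U$ and the classes $A_i$ from Lemma~\ref{lem:long}. Define $r=o(n)$, tame vertices, and $Z$ as in Section~\ref{sec:main}, and call the cycles $u_1a_1\dots u_ka_k$ with $a_i\in A_i$ standard. Each graph $G-(A_i\cup\{u_i,u_{i+1}\})$ has at most $r+1$ components, so $|Z|=O(r+1)$ by Lemma~\ref{lem:tame}(a). For $0\leq j\leq k$, choosing every second edge shows that
\begin{equation}\label{eq:count}
\text{the number of $2k$-cycles with at most $j$ tame vertices is } O\bigl(n^j(r+1)^{k-j}\bigr).
\end{equation}

By Lemma~\ref{lem:tame}(b), an induced $2k$-cycle through a tame vertex $a_i\in A_i$ contains $u_ia_iu_{i+1}$, so its tame vertices lie in distinct classes. If it has at least $k-1$ of them, then $k-1$ such paths join up into a path through all of $U$. The remaining vertex lies in the remaining class, and the cycle is standard. By~\eqref{eq:count},
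\[
r|A_2|\cdots|A_k|\leq h_k(n)-|A_1|\cdots|A_k|=O\bigl(n^{k-2}(r+1)^2\bigr),
\]
which forces $r=0$. Now only $O(n^{k-2})$ induced $2k$-cycles are non-standard. In particular some standard cycle is induced, so $U$ is an independent set.

Consider an induced $2k$-cycle with exactly $k-2$ tame vertices. Their paths $u_ia_iu_{i+1}$ cover at least $k-1$ vertices of $U$. Suppose that the cycle misses a vertex of $U$. Then these paths form a single path on $2k-3$ vertices, and the other three vertices of the cycle lie outside $U$. The middle one of these three has no neighbour on the path, and hence has at most one neighbour in $U$, contradicting $r=0$. So the cycle contains all of $U$, necessarily in alternate positions. Each of its other vertices lies in a class, so it is standard.

By~\eqref{eq:count}, only $O(n^{k-3})$ induced $2k$-cycles are non-standard. Since $h_k(n)\geq|A_1|\cdots|A_k|$, only $O(n^{k-3})$ standard cycles have a chord. An edge between two classes would be a chord of $\Omega(n^{k-2})$ standard cycles, so there is no such edge. Thus every vertex outside $U$ is tame, and every induced $2k$-cycle is standard. It follows that $G$ has exactly $|A_1|\cdots|A_k|=h_k(n)$ induced $2k$-cycles, and that the class sizes differ by at most one. Each class induces a linear forest by Lemma~\ref{lem:tame}(c), so $G\in\mathcal{F}_n^k$.
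\end{proof}

\end{document}
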